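# Kempe's theorem for rational space curves by counting poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schicho and Schröcker proved that every bounded rational space curve of degree $d$ and circularity $c$ is drawn by a revolute linkage with at most $3d-4c+2$ links and $\frac92d-6c+1$ joints. We give a short, self-contained proof that uses only pole orders of rational functions and elementary Euclidean geometry. It also shows that the underlying chain of $\frac32d-2c$ rotations is as short as possible.

## 1. Introduction

Let $T=\mathbb R\cup\{\infty\}$. A *bounded rational curve*, or simply a *curve*, is an element $X\in\mathbb R(t)^3$ with no pole on $T$. Write $X=(x_1,x_2,x_3)/x_0$ with real polynomials satisfying $\gcd(x_0,x_1,x_2,x_3)=1$. The *degree* and the *circularity* of $X$ are

$$d=\deg x_0,\qquad c=\tfrac12\deg\gcd(x_0,\;x_1^2+x_2^2+x_3^2).$$

A *revolute linkage* is a finite connected graph. Its vertices are *links*, and one of them is fixed. Its edges are *joints*, each labelled by a line in $\mathbb R^3$, its axis in a reference position. A *configuration* assigns a displacement $g_A\in\mathrm{SE}(3)$ to each link $A$, the identity to the fixed link, so that $g_A^{-1}g_B$ is a rotation about the axis of $AB$ for every joint $AB$. The linkage has *one degree of freedom* if its space of configurations has dimension one.

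**Theorem 1** (Li–Schicho–Schröcker [1, Theorem 1]). *Let $X$ be a curve of degree $d$ and circularity $c$. There is a revolute linkage with one degree of freedom, with at most $3d-4c+2$ links and $\frac92d-6c+1$ joints, such that the trajectory of a point attached to one link is precisely $X(T)$.*

We prove this in the strong form, with no spurious components: the entire configuration space is the circle $T$, and in configuration $t$ the point is at $X(t)$.

### Previous work

Kempe's theorem [2] concerns plane algebraic curves. For rational plane curves, Gallet et al. [3] obtained $3d+2$ links and $\frac92d+1$ joints with a ladder-shaped linkage. To my knowledge, Theorem 1 is still the best general bound for rational space curves, and [1] contains its only proof. That proof works with polynomials over the dual quaternions and has four stages.

1. Lift the curve to a rational motion of minimal degree, using the main theorem of [4].
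2. Show that this motion is "tame", multiply it by a suitable quaternion polynomial, and factor the product using the theorem of [5].
3. Build a ladder from "Bennett flips", and exclude degenerate cases by a birational genericity argument.
4. Exclude unwanted configurations using known properties of Bennett's four-bar linkage [6].

Later work has developed the factorization theory. Li, Schröcker, Skopenkov and Scharler [7] characterize the reduced bounded motion polynomials that split into linear factors. Li and Ye [8] extend Kempe's theorem to homogeneous spaces by lifting the curve to a group and factoring it there; their factors may have poles of high order, so they need not be single joints. See [9, 10] for recent results in that setting. These approaches all factor a motion.

### What is new

We never lift the curve to a motion. We rotate the curve itself until it becomes a point.

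- Stages 1 and 2 are replaced by one induction on a weight read off from the poles of the curve (Lemma 3). The induction also gives a matching lower bound (Theorem 4), which appears to be new. The lower bound implied by [4] is $d-c$.
- The four-bar linkage in stage 3 comes from the fact that a rational function without poles is constant. Degenerate cases are avoided by taking one parameter large.
- Stage 4 is proved directly, from the fact that two skew lines do not lie in a plane.

No quaternions, noncommutative division or results from kinematics are needed, and no cited theorem is used in the proof.

The ladder is taken from [1, 3]. The four-bar is Bennett's, and its description by two factorizations of one motion is due to [5]. Removing poles one at a time by elementary factors is a standard method for rational loops in Lie groups [11, 12]. Here it is applied to a trajectory, where a pole sometimes has to be made worse first. That step plays the role of the quaternion cofactor in [1].

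## 2. Turns

Extend the dot product bilinearly to $\mathbb C^3$, and write $Y^2=Y\cdot Y$. Call $e\in\mathbb C^3$ *isotropic* if $e\ne0$ and $e^2=0$. Then $\operatorname{Re}e$ and $\operatorname{Im}e$ are orthogonal and have the same nonzero length. Hence

$$\{p\in\mathbb R^3: e\cdot p=\kappa\}\ \text{ is a line for every isotropic $e$ and every }\kappa\in\mathbb C. \tag{1}$$

Take Cartesian coordinates $(x,y,h)$, with any origin and either handedness. Put $u=x+iy$ and $v=x-iy$, so that $x^2+y^2+h^2=uv+h^2$. For $\operatorname{Im}z>0$, the *turn with pole $z$* in these coordinates is

$$\rho(t):(u,v,h)\longmapsto\bigl(\varphi_z(t)\,u,\ v/\varphi_z(t),\ h\bigr),\qquad \varphi_z(t)=\frac{t-z}{t-\bar z}.$$

Its *axis* is the $h$-axis, which is the set of real points with $v=0$. The following properties are immediate.

- The function $\varphi_z$ maps $T$ bijectively onto the unit circle. So $\rho(t)$, $t\in T$, runs exactly once through the rotations about the axis, and $\rho(\infty)=\mathrm{id}$.
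- There are exactly two turns with a given axis and pole. They are inverse to each other and are exchanged by $y\mapsto-y$.
- The affine map $\rho(t)$ has coefficients in $\mathbb R(t)$, with at most simple poles at $z,\bar z$ and no other poles. At every other complex $t$, its linear part preserves the dot product.

Products such as $\mu\rho$ and $\rho X$ are taken at the same value of $t$. A turn maps curves to curves. Poles of curves come in conjugate pairs, so we record only those in the upper half-plane.

**Lemma 2.** *Let $\mu$ be the turn with pole $\zeta$ in coordinates $(u,v,h)$, and let $R$ be a product of turns with poles different from $\zeta$. The points $p\in\mathbb R^3$ for which $\mu Rp$ has no pole at $\zeta$ form a line, with equation $v(R(\zeta)p)=0$.*

*Proof.* The only coordinate of $\mu Rp$ that can have a pole at $\zeta$ is $v(Rp)/\varphi_\zeta$. It has none exactly when $v(R(\zeta)p)=0$. The gradient $(1,-i,0)$ of $v$ is isotropic, hence so is the gradient of $v\circ R(\zeta)$. Apply (1). ∎

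## 3. Turning a curve into a point

Let $X$ be a curve and $\operatorname{Im}z>0$. Let $m$ and $k$ be the pole orders at $z$ of $X$ and of $X^2$, taken to be $0$ where there is no pole. Define the *weights*

$$w_z(X)=\max(m,\,2k-m),\qquad w(X)=\sum_{\operatorname{Im}z>0}w_z(X).$$

They do not depend on the choice of Cartesian coordinates. Indeed, $w_z=2\max(m,k)-m$, and the identity

$$(X-p)^2=X^2-2\,p\cdot X+p^2 \tag{2}$$

shows that moving the origin does not change $\max(m,k)$. Also, $w(X)=0$ exactly when $X$ has no poles, that is, when $X$ is constant.

The order $m$ is the multiplicity of $z$ as a root of $x_0$. If $z$ has multiplicity $\ell$ in $x_1^2+x_2^2+x_3^2$, then $k=\max(0,2m-\ell)$, so $w_z=3m-2\min(m,\ell)$. Over the upper half-plane, the numbers $m$ sum to $d/2$ and the numbers $\min(m,\ell)$ sum to $c$. Therefore

$$w(X)=\tfrac32d-2c. \tag{3}$$

**Lemma 3.** *Let $X$ be a curve.*

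*(a) Applying a turn with pole $z$ to $X$ changes $w_z$ by at most one, and leaves $w_{z'}$ unchanged for $z'\neq z$.*

*(b) If $z$ is a pole of $X$, then some turn with pole $z$ lowers $w_z$ by one.*

*Proof.* (a) Put the origin on the axis of the turn $\rho$. Then $(\rho X)^2=X^2$, so $k$ is unchanged everywhere. Both $\rho$ and $\rho^{-1}$ have a simple pole at $z$ and no other pole in the upper half-plane. So $m$ changes by at most one at $z$, and does not change at $z'\ne z$.

(b) Put $\delta=t-z$ and write $X=e\,\delta^{-m}+O(\delta^{1-m})$, where $e\ne0$ and $m\ge1$. We choose coordinates below, and let $\rho$ be the turn with pole $z$ in them. If $X$ has coordinates $(u,v,h)$, then $\rho X$ has coordinates $(\varphi_zu,\,v/\varphi_z,\,h)$ and the same $k$.

*Case $k>m$.* Choose coordinates in which the $v$-coordinate of $e$ is nonzero. Then $\rho X$ has pole order $m+1\le k$. The weight drops from $2k-m$ to $2k-m-1$.

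*Case $k\le m$.* Here $w_z(X)=m$. Since $k<2m$, the vector $e$ is isotropic. By (2), moving the origin to $p$ subtracts $2e\cdot p$ from the coefficient of $\delta^{-m}$ in $X^2$. By (1), we can therefore choose the origin so that $k\le m-1$.

Point the $x$-axis along $\operatorname{Re}e$ and the $y$-axis along $-\operatorname{Im}e$, so that $e$ is a multiple of $(1,-i,0)$. Then $u$ has pole order exactly $m$, and $h=O(\delta^{1-m})$. Hence

$$uv=X^2-h^2=O(\delta^{2-2m}),\qquad\text{and so}\qquad v=O(\delta^{2-m}).$$

Thus $\varphi_zu$ has pole order exactly $m-1$, while $v/\varphi_z$ and $h$ have pole order at most $m-1$. Since $k\le m-1$, the new weight is $m-1$. ∎

**Theorem 4.** *Every curve can be written as $X=\rho_1\cdots\rho_n\,p_0$, with a point $p_0\in\mathbb R^3$ and $n=\frac32d-2c$ turns $\rho_j$. No such expression has fewer turns.*

*Proof.* By Lemma 3, $w(X)$ turns suffice to make $X$ constant, and fewer do not. The inverse of a turn is a turn. Now use (3). ∎

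*Example.* For $\alpha>\beta>0$, the ellipse $u=\alpha\varphi_z+\beta/\varphi_z$, $h=0$ has $(m,k)=(1,2)$ and weight $3$. The turn in these coordinates gives $u=\beta+\alpha\varphi_z^2$, a circle traversed twice. The degree has gone up, but the weight is now $2$. Two turns about the axis of this circle reduce it to a point.

## 4. The four-bar

**Lemma 5.** *Let $\mu$ and $\rho$ be turns with skew axes $M$ and $L$ and with distinct poles $\zeta$ and $z$. There are turns $\mu'$ with pole $\zeta$ and $\rho'$ with pole $z$ such that, for all $a,b,r,s\in T$,*

$$\mu(a)\rho(b)=\rho'(r)\mu'(s)\quad\Longleftrightarrow\quad a=b=r=s. \tag{4}$$

*Proof.* Let $(u,v,h)$ be the coordinates of $\mu$, and put $G=\mu\rho$.

*Step 1: two lines whose points move on circles.* By Lemma 2, the points $p$ for which $Gp$ has no pole at $\zeta$ form the line

$$M'=\{p\in\mathbb R^3:v(\rho(\zeta)p)=0\}.$$

It misses $L$, because a common point would satisfy $v(p)=0$ and so lie on $M$.

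Let $p\in M'$. Then $\rho p$ is not constant, and Lemma 3(a) gives $w(Gp)=w_z(Gp)=w_z(\rho p)=1$. By Lemma 3(b), one turn makes $Gp$ constant, and setting $t=\infty$ shows that the constant is $p$. So $Gp=\sigma_p\,p$ for a turn $\sigma_p$ with pole $z$. In particular, $Gp$ traces a circle of positive radius.

The same argument applies to $G^{-1}=\rho^{-1}\mu^{-1}$. It gives a line $L'$ such that, for each $q\in L'$, the curve $G^{-1}q$ traces a circle of positive radius and equals $\tau_q^{-1}q$ for a turn $\tau_q$ with pole $\zeta$.

*Step 2: the implication $\Leftarrow$.* For $p\in M'$ and $q\in L'$ we have

$$(Gp-q)^2=(p-G^{-1}q)^2.$$

The left side can have poles only at $z,\bar z$, and the right side only at $\zeta,\bar\zeta$. So both sides are constant. A point equidistant from all points of a circle lies on its axis. Hence every $\sigma_p$ has axis $L'$, and every $\tau_q$ has axis $M'$.

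Only two turns have axis $L'$ and pole $z$, so $\sigma_{p_1}=\sigma_{p_2}$ for two distinct points $p_1,p_2\in M'$. Call this turn $\rho'$. Fix $q\in L'$ and put $\mu'=\tau_q$. For each $t\in T$, the displacements $G(t)$ and $\rho'(t)\mu'(t)$ agree at $p_1$ and $p_2$, and both send $\mu'(t)^{-1}q$ to $q$. This third point lies on a circle about $M'$, so the three points are not collinear. Hence $G=\rho'\mu'$.

*Step 3: the implication $\Rightarrow$.* Suppose that $\mu(a)\rho(b)=\rho'(r)\mu'(s)$. For every $p\in M'$, Step 2 gives

$$\mu(a)\rho(b)p=\rho'(r)p=\mu(r)\rho(r)p. \tag{5}$$

So the points $\rho(b)p$ and $\rho(r)p$ differ by a rotation about $M$, and also by a rotation about $L$. If they were distinct, their perpendicular bisector plane would contain both $M$ and $L$, which are skew. So they are equal, and $b=r$ because $p\notin L$.

Suppose that $a\ne r$. By (5), the nontrivial rotation $\mu(r)^{-1}\mu(a)$ fixes the line $\rho(r)M'$ pointwise, so $\rho(r)M'=M$. Then $M'$ is skew to $L$. The affine functions $v\circ\rho(r)$ and $v\circ\rho(\zeta)$ agree on $L$ and both vanish on $M'$. Two skew lines affinely span $\mathbb R^3$, so these functions are equal.

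Write $v=\alpha U+\beta V+\gamma H+\kappa$ in the coordinates $(U,V,H)$ of $\rho$. We have $(\alpha,\beta)\ne(0,0)$, since the gradient of $v$ is isotropic and that of $H$ is not. Comparing coefficients in $v\circ\rho(r)=v\circ\rho(\zeta)$ gives $\varphi_z(r)=\varphi_z(\zeta)$. So $r=\zeta$, which is impossible because $\zeta\notin T$.

Thus $a=b=r$. Step 2 now gives $\mu'(s)=\mu'(r)$, so $s=r$. ∎

## 5. Proof of Theorem 1

If $X$ is constant, take two links and one joint whose axis passes through $X$. Otherwise, write $X=\rho_1\cdots\rho_np_0$ as in Theorem 4, with $n=\frac32d-2c\ge1$. Let $L_j$ be the axis of $\rho_j$, and put $R_j=\rho_1\cdots\rho_j$ and $R_0=\mathrm{id}$.

**The axes.** Choose a line $M_0$ skew to all the $L_j$, and coordinates $(u,v,h)$ in which it is the $h$-axis. For $\zeta$ in the upper half-plane, different from the poles of the $\rho_j$, consider the lines

$$M_j=\{p\in\mathbb R^3:v(R_j(\zeta)p)=0\}.$$

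As $\zeta\to\infty$ we have $R_j(\zeta)\to\mathrm{id}$, so $M_j\to M_0$. Skewness is an open condition. We can therefore fix $\zeta$ so that $M_{j-1}$ is skew to $L_j$ for $j=1,\dots,n$.

Let $\mu_0$ be the turn with pole $\zeta$ in the chosen coordinates. Suppose that a turn $\mu_{j-1}$ with pole $\zeta$ and axis $M_{j-1}$ has been constructed. Lemma 5, applied to $\mu_{j-1}$ and $\rho_j$, gives turns $\rho_j'$ and $\mu_j$ with

$$\mu_{j-1}\rho_j=\rho_j'\mu_j. \tag{6}$$

By induction, $\mu_0R_j=\rho_1'\cdots\rho_j'\mu_j$. So for $p$ on the axis of $\mu_j$, the curve $\mu_0R_jp=\rho_1'\cdots\rho_j'p$ has no pole at $\zeta$. By Lemma 2 this axis is $M_j$, and the construction continues.

**The linkage.** Take the ladder below, with $A_0$ fixed. Each joint has the axis of the turn that labels it.

$$\begin{array}{ccccccc}
B_0&\xrightarrow{\ \rho_1'\ }&B_1&\xrightarrow{\ \rho_2'\ }&\cdots&\xrightarrow{\ \rho_n'\ }&B_n\\
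\big\downarrow{\scriptstyle\mu_0}&&\big\downarrow{\scriptstyle\mu_1}&&&&\big\downarrow{\scriptstyle\mu_n}\\
A_0&\xrightarrow{\ \rho_1\ }&A_1&\xrightarrow{\ \rho_2\ }&\cdots&\xrightarrow{\ \rho_n\ }&A_n
\end{array}$$

It has $2n+2=3d-4c+2$ links and $3n+1=\frac92d-6c+1$ joints.

**The configurations.** By (6), each $t\in T$ gives a configuration

$$g_{A_j}=R_j(t),\qquad g_{B_j}=R_j(t)\,\mu_j(t)^{-1}. \tag{7}$$

It depends continuously on $t$, and it determines $t$ because $g_{B_0}=\mu_0(t)^{-1}$.

Conversely, take any configuration. For each joint $A\to B$ with label $\sigma$, there is a unique parameter $t_{AB}\in T$ with $g_A^{-1}g_B=\sigma(t_{AB})$. The four parameters of each square satisfy the equation in (4), so they are equal. Adjacent squares share a joint, so all the parameters equal one value $t$. The configuration is therefore (7).

So the configuration space is the circle $T$, and the linkage has one degree of freedom. In configuration $t$, the point $p_0$ attached to $A_n$ is at $R_n(t)p_0=X(t)$. Its trajectory is precisely $X(T)$. ∎

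*Remark.* Turns are the motions given by the linear rotation polynomials of [1]. Theorem 4 therefore shows that no other choice of motion or cofactor can shorten the chain used there for a given parametrized curve. It does not give a lower bound for arbitrary linkages.
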